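\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}

\newcommand{\tin}{\operatorname{tree-\alpha}}
\newcommand{\Z}{\mathbb{Z}}

\title{\LARGE\bf Exponential Fragility Rates of Pseudo-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how far the shifting technique extends from disks to pseudo-disks. A graph class is fractionally tree-$\alpha$-fragile at rate $f$ if, for every $r$, each of its graphs has a random vertex set that contains any given vertex with probability at most $1/r$ and whose removal leaves tree-independence number at most $f(r)$. Disk graphs have a polynomial rate. Galby, Munaro and Yang asked for a rate for pseudo-disk graphs, and Munaro raised the possibility that strongly sublinear separators, which these graphs have, always give a polynomial one.

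We prove that every rate for pseudo-disk graphs satisfies $f(r)\geq\lfloor e^{r/12}/12\rfloor$. The same holds for string graphs without an induced $K_{3,3}$. The graphs behind this bound form a hereditary class that does have the rate $3\cdot 4^r+1$, so its optimal rate is $2^{\Theta(r)}$. This settles the question of a polynomial rate in the negative. Whether the class of all pseudo-disk graphs has some larger rate remains open.
\end{abstract}

\section{Introduction}

Many approximation schemes in the plane begin by discarding a small random part of the input. For planar graphs one discards every $r$-th layer of a breadth-first search~\cite{Bak94}. For unit disks one discards the disks that meet a randomly shifted grid~\cite{HocMaa85}, and for arbitrary disks the grid is replaced by a hierarchy of grids~\cite{Cha03,ErlJanSei05}. In each case a given object is lost with probability $O(1/r)$. What remains has a tree decomposition in which no bag holds more than polynomially many, in $r$, pairwise non-adjacent objects. This number becomes the exponent in the running time of a dynamic program.

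Here we ask whether disks can be replaced by pseudo-disks, that is, by regions whose boundaries pairwise cross at most twice. Planar graphs and disk graphs are both intersection graphs of pseudo-disks, and most combinatorial bounds for disks carry over to pseudo-disks up to constant factors. We show that shifting is an exception. However the discarded objects are chosen, the polynomial has to be replaced by at least an exponential.

\medskip
\noindent
\textbf{Related work.} Dvo\v{r}\'ak~\cite{Dvo16} described the outcome of shifting as fractional treewidth-fragility, and Dvo\v{r}\'ak and Sereni~\cite{DvoSer20} studied the best possible rates for several graph parameters. To allow for large cliques, Galby, Munaro and Yang~\cite{GalMunYan24} replaced treewidth by the tree-independence number $\tin$ of Yolov~\cite{Yol18} and of Dallard, Milani\v{c} and \v{S}torgel~\cite{DalMilSto24}. They showed that intersection graphs of fat objects in any fixed dimension are fractionally $\tin$-fragile, with a rate that is polynomial, and they derived approximation schemes for a large family of weighted problems. They ask whether pseudo-disk graphs are fractionally $\tin$-fragile, and they ask the same for string graphs without an induced $K_{t,t}$. An algorithmic positive answer would give an approximation scheme for maximum weight independent sets of pseudo-disks, a problem that goes back to Chan and Har-Peled~\cite{ChaHar12}.

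The known obstruction to a polynomial rate is the lack of small separators. Munaro~\cite{Mun26} showed that a polynomial rate implies balanced separators of strongly sublinear independence number. He conjectured that hereditary classes with such separators are fractionally $\tin$-fragile, and he remarked that the rate might even be polynomial, as he knew of no counterexample. Pseudo-disk graphs pass this test: de~Berg, Kisfaludi-Bak, Monemizadeh and Theocharous~\cite{BerKisMonThe23} proved that those with $N$ vertices have balanced separators consisting of $O(N^{2/3})$ cliques. We know of no earlier superpolynomial lower bound for pseudo-disk graphs.

\medskip
\noindent
\textbf{Our results.} We construct a hereditary class $\mathcal F$ of pseudo-disk graphs whose optimal rate $f$ satisfies
\[
 \lfloor e^{r/12}/12\rfloor\;\leq\; f(r)\;\leq\; 3\cdot 4^r+1 .
\]
So neither class in the questions of Galby, Munaro and Yang has a subexponential rate, and the polynomial form of Munaro's conjecture fails already for pseudo-disks. We do not decide whether these two classes have any rate at all. The upper bound shows that our graphs cannot give a negative answer to that question.

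The construction folds cycles into cycles again and again, in the manner of classical constructions of chainable continua~\cite{Bin48}. The subgraphs that certify a large tree-independence number consist of many parallel chains crossing the same independent vertices, as in the graphs of Pohoata~\cite{Poh14} and Davies~\cite{Dav22}. The new ingredient is a potential that measures how folding spreads the deleted vertices unevenly over many scales.

Section~\ref{sec:problem} contains the definitions. In Section~\ref{sec:folded} we define the graphs and represent them by pseudo-disks. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{The fragility problem}\label{sec:problem}

A finite set of closed Jordan regions is a \emph{collection of pseudo-disks} if any two of their boundaries are disjoint or cross in exactly two points. Its intersection graph is a \emph{pseudo-disk graph}. Pseudo-disk graphs are string graphs. They have no induced $K_{3,3}$, because the triangle-free ones are planar~\cite{Kra96}.

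A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} of vertices to each node of a tree. The two ends of every edge must share a bag, and for every vertex the nodes whose bags contain it must form a non-empty subtree. The \emph{tree-independence number} $\tin(G)$ is the least $w$ such that $G$ has a tree decomposition in which no bag contains more than $w$ pairwise non-adjacent vertices. It does not increase when we pass to an induced subgraph.

\begin{definition}
A graph class is \emph{fractionally $\tin$-fragile at rate $f$} if for every integer $r\geq1$ and every graph $G$ in the class there are sets $X_1,\ldots,X_m\subseteq V(G)$, with $m\geq 1$, such that every vertex lies in at most $m/r$ of them and $\tin(G-X_i)\leq f(r)$ for all $i$.
\end{definition}

Our lower bound rests on one obstruction. It follows from~\cite{DalMilSto24}, where it is shown that $\tin(K_{w,w})=w$ and that $\tin$ is monotone under induced minors. We include the short direct argument.

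\begin{proposition}\label{prop:biclique}
Let $e_1,\ldots,e_w$ be pairwise non-adjacent vertices of $G$. Let $S_1,\ldots,S_w$ be disjoint connected vertex sets with no edges between them, such that every $S_j$ contains a neighbor of every $e_i$. Then $\tin(G)\geq w$.
\end{proposition}
\begin{proof}
Fix a tree decomposition and let $T_i$ be the subtree of nodes whose bags contain $e_i$. If the $T_i$ pairwise intersect, then one bag contains all of $e_1,\ldots,e_w$. Otherwise two of them, $T_i$ and $T_{i'}$, are disjoint. For each $j$ the nodes whose bags meet $S_j$ form a subtree that meets both $T_i$ and $T_{i'}$, and hence contains the path between them. A bag on this path meets all of $S_1,\ldots,S_w$. In both cases some bag contains $w$ pairwise non-adjacent vertices.
\end{proof}

\section{Folded Cycles}\label{sec:folded}

Let $n\geq4$ be even and let $C$ be the cycle on $\Z_n$. We call its vertices \emph{joints} and its edges \emph{links}. For $v\in\Z_n$ the \emph{fold} $f_v\colon C\to C$ is
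\[
 f_v(t)=v+|t|,
\]
where $|t|\in[0,n/2]$ is the distance from $t$ to $0$ in $C$. The joints $0$ and $n/2$ are the \emph{turning joints}. They split $C$ into two halves, and $f_v$ maps each half isomorphically onto the path from $v$ to $v+n/2$. In particular, $f_v$ maps links to links and does not increase distances.

Let $L\geq0$. For every word $\rho$ over $\Z_n$ of length $|\rho|\leq L$ take a copy $C_\rho$ of $C$, and call $|\rho|$ its \emph{generation}. The \emph{children} of $C_\rho$ are the cycles $C_{\rho v}$ with $v\in\Z_n$, and we regard $f_v$ as a map from $C_{\rho v}$ to $C_\rho$. We write $\rho\preceq\sigma$ if $\rho$ is a prefix of $\sigma$. In this case composing folds gives a map $f_{\sigma\rho}\colon C_\sigma\to C_\rho$, which is the identity if $\sigma=\rho$.

\begin{definition}
The vertices of the graph $G(n,L)$ are the links of all the cycles $C_\rho$. For $\rho\preceq\sigma$, distinct links $e$ of $C_\rho$ and $e'$ of $C_\sigma$ are adjacent if $e$ and $f_{\sigma\rho}(e')$ have a joint in common. There are no other edges. The class $\mathcal F$ consists of all induced subgraphs of the graphs $G(n,L)$.
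\end{definition}

To draw $G(n,L)$ we identify $C$ with the circle $\mathbb R/n\Z$, so that each fold is an isometry on each link. A \emph{ring} is a closed annulus in the plane together with a homeomorphism to $(\mathbb R/n\Z)\times[0,1]$. We call the two coordinates of a point its \emph{position} and its \emph{height}. Put $\kappa=1/10$.

\begin{lemma}\label{lem:rings}
There are rings $A_\rho$, one for each cycle $C_\rho$, with the following properties.
\begin{enumerate}
 \item[\textbf{a)}] The rings of the children of $C_\rho$ are pairwise disjoint and lie in $A_\rho$ at heights strictly between $1/3$ and $2/3$.
 \item[\textbf{b)}] Let $\rho\preceq\sigma$, and let a point have position $t$ in $A_\sigma$ and position $x$ in $A_\rho$. If $t$ is within distance $\kappa$ of a joint $j$, then $x$ is within distance $\kappa$ of $f_{\sigma\rho}(j)$. Otherwise $x=f_{\sigma\rho}(t)$.
\end{enumerate}
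\end{lemma}
\begin{proof}
Choose the ring of generation $0$ arbitrarily. Given $A_\rho$, pick disjoint intervals $[a_v,b_v]\subset(1/3,2/3)$ for $v\in\Z_n$, and numbers $a_v<a'_v<b'_v<b_v$. In the coordinates of $A_\rho$, let $A_{\rho v}$ be the frame
\[
 \big([v,\,v+n/2]\times[a_v,b_v]\big)\setminus\big((v+\kappa,\,v+n/2-\kappa)\times(a'_v,b'_v)\big).
\]
It consists of two horizontal strips and two end blocks of width $\kappa$. Give the lower strip the positions $t\in[\kappa,n/2-\kappa]$ and the upper strip the positions $t\in[-n/2+\kappa,-\kappa]$, in both cases so that $x=v+|t|$. Let the height run from $0$ on the inner boundary of the frame to $1$ on the outer boundary. Extend these coordinates over the two end blocks, which receive the positions within distance $\kappa$ of $0$ and of $n/2$.

Now a) holds, and b) holds when $C_\sigma$ is a child of $C_\rho$. A fold preserves the distance to the nearest joint, so b) follows in general by induction on $|\sigma|-|\rho|$.
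\end{proof}

\begin{theorem}\label{thm:pseudo-disks}
Every graph in $\mathcal F$ is a pseudo-disk graph.
\end{theorem}
\begin{proof}
Choose $1/3>\delta_0>\delta_1>\cdots>\delta_L>\kappa$. For the link $e=[i,i+1]$ of a cycle $C_\rho$ of generation $g$, define in the coordinates of $A_\rho$ the region
\[
 D(e)=[\,i-\delta_g,\;i+1+\delta_g\,]\times I_i ,
\]
where $I_i=[1/5,4/5]$ for even $i$ and $I_i=[1/4,3/4]$ for odd $i$. Consider two links $e$ of $C_\rho$ and $e'$ of $C_\sigma$. If neither word is a prefix of the other, then the two rings are disjoint. If $\rho=\sigma$, then the regions are disjoint unless the links are consecutive. For consecutive links the narrower region enters the wider one through one of its ends, and the boundaries cross twice.

It remains to treat the case that $\rho$ is a proper prefix of $\sigma$. Put $\bar e=f_{\sigma\rho}(e')$, $\delta=\delta_{|\rho|}$ and $\delta'=\delta_{|\sigma|}$, so that $\delta'<\delta$. In $A_\rho$ the region $D(e')$ lies at heights between $1/3$ and $2/3$, so only positions matter. Let a point of $D(e')$ have position $t$ in $A_\sigma$ and $x$ in $A_\rho$. By Lemma~\ref{lem:rings}, either $t\in e'$ and $x=f_{\sigma\rho}(t)\in\bar e$, or $x$ is within distance $\delta'$ of an end of $\bar e$.

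If $\bar e=e$, it follows that $D(e')$ lies in the interior of $D(e)$. If $\bar e$ and $e$ have no common joint, then the regions are disjoint, as $\delta+\delta'<1$. Finally, let $\bar e$ and $e$ have exactly one common joint. Then a point of $D(e')$ is on the boundary of $D(e)$ exactly if $x$ is the point of $\bar e$ at distance $\delta$ from that joint. Since $\delta'<\delta<1-\delta'$, this determines a single position $t\in e'$. So the boundary of $D(e)$ cuts across $D(e')$ in one segment, and the two boundaries cross twice.

Thus the regions form a collection of pseudo-disks with intersection graph $G(n,L)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

For a set $X$ of vertices of $G(n,L)$, let $p_g$ be the fraction of the links of generation $g$ that belong to $X$. The \emph{density} of $X$ is
\[
 p(X)=\frac{p_0+\cdots+p_L}{L+1}.
\]

\begin{theorem}\label{thm:lower}
Let $w\geq1$, let $n=40w$, and let $L$ be sufficiently large in terms of $w$. Then every set $X$ with $\tin(G(n,L)-X)<w$ has density
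\[
 p(X)>\frac{1}{12\ln(12w)}.
\]
\end{theorem}

Fix such a set $X$, write $G=G(n,L)$, and put $K=4w$. Links in $X$ are \emph{deleted}, and the others \emph{survive}. The plan is as follows. The cycles have to be cut at intervals of length about $K$, and a cut is passed on from a cycle to its children. Folding copies these cuts unevenly, which drives a bounded potential upwards. The potential can drop only where a turning joint is mapped into a deleted stretch, and then only by $O(\log K)$. So this must happen to a fraction $\Omega(1/\log K)$ of the turning joints.

\medskip
\noindent
\textbf{Walls.} An \emph{arc} is a path in one of the cycles with at least $1$ and at most $n/2$ links. An arc is \emph{straight} if none of its inner joints is a turning joint. A \emph{lift} of an arc $A$ of $C_\rho$ is a straight arc $A'$ of a child $C_{\rho v}$ with $f_v(A')=A$. An arc has at most two lifts in each child.

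We define walls by induction from generation $L$ down to generation $0$. An arc $J$ is a \emph{wall} if all its links are deleted and every lift of $J$ contains a wall. In generation $L$ there are no lifts, and the second condition is void. Let $\nu(A)$ be the largest number of walls contained in the arc $A$ such that no two of them share a link. The definition gives
\begin{equation}\label{eq:lift}
 \nu(A')\geq\nu(A)\qquad\text{for every lift $A'$ of $A$.}
\end{equation}

\begin{lemma}\label{lem:connected}
Let $A$ be an arc of $C_\rho$ with $\nu(A)=0$. Then $G-X$ has a connected vertex set $S$, consisting of links of cycles $C_\sigma$ with $\rho\preceq\sigma$, such that every link of $A$ is the image in $C_\rho$ of a member of $S$.
\end{lemma}
\begin{proof}
We use induction on $L-|\rho|$. Let $J$ be a maximal run of deleted links in $A$. As $J$ is not a wall, it has a lift $J'$ with $\nu(J')=0$. By induction there is a connected set $S_J$ for $J'$, and every link of $J$ is the image of a member of $S_J$. Let $S$ consist of the surviving links of $A$ and the sets $S_J$ for all runs $J$.

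Consecutive surviving links are adjacent in $G$. A surviving link next to a run $J$ shares a joint with an end link of $J$, so it has a neighbor in $S_J$. No two runs are consecutive, and hence $S$ is connected.
\end{proof}

\medskip
\noindent
\textbf{Random arcs.} A \emph{random arc} of generation $g$ and length $\ell$ is obtained by choosing uniformly a cycle of generation $g$ and one of its $n$ arcs with $\ell$ links. For such an arc $A$ we put
\[
 N_g(\ell)=\mathbb E\,\nu(A),\qquad q_g(\ell)=\Pr[\nu(A)=0],\qquad H_g(\ell)=N_g(\ell)+q_g(\ell)=\mathbb E\max\{\nu(A),1\}.
\]
Note that $H_g(\ell)\leq\ell$, that $q_g(\ell)$ is non-increasing in $\ell$, and that $q_g(1)\geq1-p_g$.

We use two facts about folds. First, an arc of length $\ell$ has at most one turning joint among its inner joints, so exactly $2(\ell-1)$ of the $n$ arcs of length $\ell$ in a cycle are not straight. Second, fix a straight arc of $C$ and take its copy in a uniformly chosen cycle $C_{\rho v}$ of generation $g+1$. Because $\rho$ and $v$ are uniform and independent, its image under $f_v$ is a random arc of generation $g$.

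The next lemma is the only place where the assumption on $\tin(G-X)$ is needed.

\begin{lemma}\label{lem:test}
For $1\leq g\leq L$ we have $q_g(K)\leq 1/4+2p_{g-1}$.
\end{lemma}
\begin{proof}
Call an arc of length $K$ \emph{good} if at least $2w$ of its $4w$ links survive. Let $A$ be a good arc of $C_\rho$. Taking every second surviving link of $A$ gives $w$ pairwise non-adjacent vertices of $G-X$. Suppose that $w$ different children of $C_\rho$ each contain a lift of $A$ with $\nu=0$. Lemma~\ref{lem:connected} gives a connected set for each of these lifts. The sets are disjoint, there are no edges between them, and each contains a neighbor of every link of $A$. This contradicts Proposition~\ref{prop:biclique}. Hence a good arc has fewer than $2w$ lifts with $\nu=0$.

Now let $A'$ be a random arc of generation $g$ and length $K$. It fails to be straight with probability less than $2K/n=1/5$. By Markov's inequality, the probability that it is straight and its image is not good is at most $2p_{g-1}$. Generation $g$ has $n$ times as many arcs of length $K$ as generation $g-1$. So the probability that $A'$ is a lift of a good arc and has $\nu(A')=0$ is less than $2w/n=1/20$. Adding the three bounds proves the lemma.
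\end{proof}

\medskip
\noindent
\textbf{The effect of a fold.} A folded arc covers a shorter stretch of the parent cycle than a straight arc of the same length. On average it inherits almost as many walls, but it is more likely to inherit none. The following inequality records this.

\begin{lemma}\label{lem:fold}
For $0\leq g<L$ and $2\leq\ell\leq n/2$ we have
\[
 H_{g+1}(\ell)-H_g(\ell)\;\geq\;\frac2n\sum_{a=1}^{\ell-1}\Big(q_g\big(\max\{a,\ell-a\}\big)-q_g(\ell)-p_g\Big).
\]
\end{lemma}
\begin{proof}
Let $A'$ be a random arc of generation $g+1$ and length $\ell$, and condition on its place in the cycle. If $A'$ is straight, then by~\eqref{eq:lift} the conditional expectation of $\max\{\nu(A'),1\}$ is at least $H_g(\ell)$.

Otherwise a turning joint splits $A'$ into two straight arcs of lengths $a$ and $\ell-a$. Each $a\in\{1,\ldots,\ell-1\}$ occurs with probability $2/n$. The images $A_1$ and $A_2$ of the two parts are random arcs of generation $g$. They start at the same joint and run in the same direction, so one contains the other. By~\eqref{eq:lift} we have $\nu(A')\geq\nu(A_1)+\nu(A_2)$. If the longer image contains no wall, then this sum is $0$. Therefore
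\[
 \max\{\nu(A'),1\}\;\geq\;\nu(A_1)+\nu(A_2)+\mathbf 1\big[\nu(A_1\cup A_2)=0\big],
\]
and the conditional expectation of the left side is at least
\begin{equation}\label{eq:folded}
 N_g(a)+N_g(\ell-a)+q_g\big(\max\{a,\ell-a\}\big).
\end{equation}

To compare this with $H_g(\ell)$, split a random arc of generation $g$ and length $\ell$ after its $a$-th link. In a family of walls without common links, at most one wall lies in neither of the two parts. If there is such a wall, then the $a$-th link is deleted, which has probability $p_g$. Hence $N_g(\ell)\leq N_g(a)+N_g(\ell-a)+p_g$. So~\eqref{eq:folded} is at least
\[
 H_g(\ell)+q_g\big(\max\{a,\ell-a\}\big)-q_g(\ell)-p_g .
\]
Averaging over the place of $A'$ gives the claim.
\end{proof}

\medskip
\noindent
\textbf{The potential.} Note that $2K\leq n/2$. We define
\[
 \Phi_g=\sum_{\ell=2}^{2K}\frac{H_g(\ell)}{\ell^2}\qquad\text{and}\qquad\lambda=\ln(2K).
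\]
Since $0\leq H_g(\ell)\leq\ell$ and $\sum_{\ell=2}^{2K}1/\ell\leq\lambda$, we have $0\leq\Phi_g\leq\lambda$.

\begin{lemma}\label{lem:potential}
For $0\leq g<L$ we have
\[
 \Phi_{g+1}-\Phi_g\;\geq\;\frac2n\left(\frac{1-p_g-q_g(K)}{8}-\lambda p_g\right).
\]
\end{lemma}
\begin{proof}
Divide the inequality of Lemma~\ref{lem:fold} by $\ell^2$ and sum over $\ell=2,\ldots,2K$. Apart from the factor $2/n$, the terms containing $p_g$ contribute at least $-\lambda p_g$. Write $b=\ell-a$ and $d_j=q_g(j)-q_g(j+1)\geq0$. The other terms contribute
\[
 \sum_{\substack{a,b\geq1\\ a+b\leq2K}}\frac{1}{(a+b)^2}\sum_{j=\max\{a,b\}}^{a+b-1}d_j .
\]
Let $1\leq j<K$. The number $d_j$ appears for each of the $j(j+1)/2$ pairs $(a,b)$ with $1\leq a,b\leq j$ and $a+b>j$. Each time its coefficient is at least $1/(2j)^2$, so its total coefficient exceeds $1/8$. Thus the sum is at least
\[
 \frac{d_1+\cdots+d_{K-1}}{8}=\frac{q_g(1)-q_g(K)}{8}\geq\frac{1-p_g-q_g(K)}{8},
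\]
as required.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm:lower}:} By Lemmas~\ref{lem:test} and~\ref{lem:potential}, for $1\leq g<L$ we have
\[
 \frac n2\,(\Phi_{g+1}-\Phi_g)\;\geq\;\frac3{32}-\Big(\lambda+\frac18\Big)p_g-\frac14\,p_{g-1}.
\]
We sum over these $g$ and use $\Phi_L-\Phi_1\leq\lambda$. This yields
\[
 \Big(\lambda+\frac38\Big)\,p(X)\;\geq\;\frac{1}{L+1}\left(\frac3{32}(L-1)-\frac{n\lambda}{2}\right).
\]
The right side depends only on $w$ and $L$, and it tends to $3/32$ as $L$ grows. So it is at least $1/12$ for sufficiently large $L$. Finally, $\lambda+3/8=\ln(8e^{3/8}w)<\ln(12w)$.
\hfill$\Box$

\begin{corollary}\label{cor:rate}
If $\mathcal F$ is fractionally $\tin$-fragile at rate $f$, then $f(r)\geq\lfloor e^{r/12}/12\rfloor$ for all $r$. The same holds for the class of pseudo-disk graphs and, for every $t\geq3$, for the class of string graphs without an induced $K_{t,t}$.
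\end{corollary}
\begin{proof}
Let $w=\lfloor e^{r/12}/12\rfloor$. We may assume $w\geq1$, and then $12\ln(12w)\leq r$. Take $G$ as in Theorem~\ref{thm:lower}. If every vertex lies in at most $m/r$ of the sets $X_1,\ldots,X_m$, then their average density is at most $1/r$. So some $X_i$ has density at most $1/r$, and $\tin(G-X_i)\geq w$. By Theorem~\ref{thm:pseudo-disks} the other classes contain $\mathcal F$.
\end{proof}

The bound persists if we only ask for a single small set of vertices.

\begin{corollary}\label{cor:unweighted}
For every $r$ there is a pseudo-disk graph $G'$ such that $\tin(G'-Y)\geq\lfloor e^{r/12}/12\rfloor$ for every set $Y$ of at most $|V(G')|/r$ vertices.
\end{corollary}
\begin{proof}
Take $w$ and $G$ as in the previous proof. Replace each region $D(e)$ of generation $g$ by $n^{L-g}$ nested copies, obtained by moving its four sides outwards by distinct small amounts. The case analysis in the proof of Theorem~\ref{thm:pseudo-disks} is unaffected. So the resulting graph $G'$ is a pseudo-disk graph, and each generation contributes $n^{L+1}$ of its vertices. Let $X$ be the set of links all of whose copies lie in $Y$. Then $p(X)\leq1/r$, and $G-X$ is isomorphic to an induced subgraph of $G'-Y$. Now apply Theorem~\ref{thm:lower}.
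\end{proof}

\section{The Upper Bound}\label{sec:upper}

We now show that an exponential rate suffices for $\mathcal F$. Fix $r$, and put $k=2r$ and $M=2^k$. We construct $k$ deletion sets at the same time, one for each of $k$ colors. They are described by \emph{tokens} placed on joints. Each token has a color, and it is \emph{born} on one joint of one cycle.

\begin{lemma}\label{lem:tokens}
If $n>3M$, then tokens can be placed on the joints of the cycles $C_\rho$ so that the following holds.
\begin{enumerate}
 \item[\textbf{a)}] Every joint carries at most one token.
 \item[\textbf{b)}] If $t$ is a joint of $C_{\rho v}$ that is not a turning joint, and $f_v(t)$ carries a token, then $t$ carries the same token.
 \item[\textbf{c)}] Among any $3M$ consecutive joints there is a token of every color.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat every cycle after its parent. First its joints inherit tokens as prescribed by b), so the turning joints stay free. Then, as long as some $3M$ consecutive joints miss some color, we put a newborn token of that color on a free joint among the middle $M$ of them.

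Throughout this process, two joints of a cycle that carry different tokens of the same color are at distance more than $M$. For newborn tokens this is true by their placement, and inheritance preserves it because folds do not increase distances.

It remains to show that a free joint is always available. Suppose that $M$ consecutive joints of $C_\sigma$ all carry tokens. By the previous paragraph at most $k$ different tokens occur on them. We claim that between two occurrences of a token there is a token born in a later generation. Let $t\neq t'$ carry the same token, born on $C_\rho$. Then $f_{\sigma\rho}(t)=f_{\sigma\rho}(t')$. So the path from $t$ to $t'$ along our $M$ joints is mapped to a closed walk in $C_\rho$ with fewer than $n$ links. Such a walk must reverse its direction. Hence the path has an inner joint $s$ whose two neighbors have the same image in $C_\rho$. Their images are distinct in $C_\sigma$, so there is a cycle $C_{\rho'}$ with $\rho\prec\rho'\preceq\sigma$ in which they are distinct while they coincide in its parent. The image of $s$ in $C_{\rho'}$ is then a turning joint, which inherits nothing. So the token on $s$ was born in generation $|\rho'|$ or later, and the claim is proved.

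We finish as in the standard bound for ordered colorings of paths~\cite{KatMcCSea95}. In a sequence with the claimed property, a token of the latest generation occurs only once. Splitting the sequence there shows by induction that a sequence with $j$ different tokens has length at most $2^j-1$. This gives $M\leq2^k-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
The class $\mathcal F$ is fractionally $\tin$-fragile at rate $3\cdot4^r+1$.
\end{theorem}
\begin{proof}
It suffices to consider $G=G(n,L)$. Assume first that $n>3M$, and take the tokens of Lemma~\ref{lem:tokens}. For each color $c$, let $X_c$ be the set of links that have an end carrying a token of color $c$. By a), every link lies in at most two of these $2r$ sets. We show that $\tin(G-X_c)\leq3M+1$.

Call a joint \emph{marked} if it carries a token of color $c$. By c), every cycle has at least two marked joints, and they divide it into paths with at most $3M+1$ joints each. We call these paths \emph{pieces}. Let $Q$ be a piece of $C_{\rho v}$. Two consecutive links of $Q$ meet in an unmarked joint. If it is a turning joint, then the two links have the same image in $C_\rho$. If it is not, then by b) their images meet in an unmarked joint. So $f_v$ maps $Q$ into a single piece of $C_\rho$, which we call the parent of $Q$. Adding a root above the pieces of generation $0$ turns the pieces into a tree.

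The root gets an empty bag. For a joint $t$ of $C_\sigma$, let $B(t)$ be the set of all links $e\notin X_c$ such that $e$ belongs to a cycle $C_\rho$ with $\rho\preceq\sigma$ and contains $f_{\sigma\rho}(t)$. This set is a clique. The bag of a piece is the union of the sets $B(t)$ over its joints, so its independence number is at most $3M+1$.

We check that this is a tree decomposition of $G-X_c$. Let $e$ in $C_\rho$ and $e'$ in $C_\sigma$ be adjacent vertices of $G-X_c$ with $\rho\preceq\sigma$. Then both lie in $B(t)$ for some end $t$ of $e'$, so they share a bag. Next, let $e\notin X_c$ be a link of $C_\rho$. Both its ends are unmarked, so exactly one piece $Q_e$ of $C_\rho$ has $e$ in its bag. If $e$ is in the bag of any other piece, then that piece has a later generation, and $e$ is also in the bag of its parent. Hence the pieces whose bags contain $e$ form a subtree with root $Q_e$.

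If $n\leq3M$, we delete nothing and treat every cycle as a single piece. The same construction gives $\tin(G)\leq n\leq 3M$.
\end{proof}

\begin{corollary}
There is a hereditary class of pseudo-disk graphs that has balanced separators of independence number $O(N^{2/3})$ on $N$ vertices and is fractionally $\tin$-fragile, but whose optimal rate is $2^{\Theta(r)}$.
\end{corollary}
\begin{proof}
Take $\mathcal F$. The separators exist by Theorem~\ref{thm:pseudo-disks} and the theorem of~\cite{BerKisMonThe23} quoted in the introduction. The rate is given by Corollary~\ref{cor:rate} and Theorem~\ref{thm:upper}.
\end{proof}

\section{Conclusions}

We have shown that deleting a $1/r$ fraction of a collection of pseudo-disks cannot in general reduce the tree-independence number below $2^{\Omega(r)}$, whereas for disks a polynomial in $r$ can be reached. Consequently, an approximation scheme for pseudo-disks that follows the framework of~\cite{GalMunYan24} has to work with bags whose independence number is exponential in $1/\varepsilon$. This is a limit on that framework, and it does not bound the running time of other algorithms.

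The main remaining question is the original one of Galby, Munaro and Yang, namely whether all pseudo-disk graphs have a rate. If they do, it would be interesting to know whether the rate is $2^{\Theta(r)}$, as it is for $\mathcal F$. Our regions are far from convex, and we do not know whether convex pseudo-disks have a polynomial rate.

\end{document}
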